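\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Ct}{\widetilde{\mathbb{C}}}
\newcommand{\coR}{\mathsf{coR2QCFA}}
\newcommand{\coN}{\mathsf{coN2QCFA}}
\newcommand{\ket}[1]{\left|#1\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{openProblem}{Open Problem}

\title{A Single Qubit and the Word Problem: An Elementary Proof}
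\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Remscrim proved that a two-way finite automaton with quantum and classical states (2QCFA) needs only one qubit to recognize the word problem of a finitely generated virtually abelian group with one-sided bounded error. The expected time is polynomial with algebraic amplitudes, and cubic if certain transcendental amplitudes are allowed. The first bound rests on Baker's theory of linear forms in logarithms, and the second on Schmidt's theorem on simultaneous approximation.

We give a self-contained proof that uses neither. One explicit integral and the pigeonhole principle take the place of both theorems. They yield a single automaton, with algebraic amplitudes and expected time $O(n^2)$, which meets both bounds at once. We also give short proofs of Remscrim's exponential-time and unbounded-error theorems.
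\end{abstract}

\section{Introduction}

Machines with very little memory are one of the few settings in which quantum computation provably outperforms classical computation. Ambainis and Watrous \cite{AW} attached a quantum register of fixed size to a two-way finite automaton, obtaining the 2QCFA. They showed that this model recognizes $L_{eq}=\{a^mb^m:m\in\mathbb{N}\}$ with bounded error in expected time $O(n^4)$. A two-way probabilistic automaton that runs in expected polynomial time can recognize only regular languages with bounded error \cite{DS}.

The automaton for $L_{eq}$ counts by rotating a qubit through multiples of $\sqrt2\pi$, so its amplitudes are transcendental. Remscrim \cite{Rem} showed that algebraic amplitudes, the usual choice for quantum Turing machines, also suffice for polynomial time. He further extended the result to the word problem of every finitely generated virtually abelian group. His automata now serve as subroutines in Say's separations of small-space quantum complexity classes \cite{Say1,Say2}.

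The difficulty is that a power $z^m$ of an algebraic number on the unit circle might lie extremely close to $1$. The automaton would then take too long to tell $m$ from $0$. The proof in \cite{Rem} excludes this by Baker's theorem \cite{Baker}, which applies to every $z$ that is not a root of unity. But the designer of an automaton needs much less, being free to choose $z$ and to try several values in turn. We choose nine numbers close to $1$, for which calculus gives the required estimate.

\subsection{Statement of the Main Results}

We keep the notation of \cite{Rem}.

\begin{definition}
A language $L$ belongs to $\coR(T,\epsilon,d,\mathbb{A})$ if some 2QCFA with $d$ quantum basis states and transition amplitudes in $\mathbb{A}$ halts in expected time $O(T(n))$ on inputs of length $n$, accepts each word of $L$ with probability $1$, and rejects each other word with probability at least $1-\epsilon$. For $\coN(T,d,\mathbb{A})$, the last probability need only be positive.
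\end{definition}

Let $W_G$ be the word problem of $G$, let $\Qbar\subseteq\mathbb{C}$ be the algebraic numbers, and let $\Ct=\Qbar\cup\{e^{\pi ir}:r\in\Qbar\cap\mathbb{R}\}$. Let $\widehat\Pi_1$ be the class of finitely generated virtually abelian groups. The main theorem of \cite{Rem} (Theorem~1.2 there) says that there is a constant $C$ such that
\[
W_G\in\coR(n^3,\epsilon,2,\Ct)\cap\coR(n^C,\epsilon,2,\Qbar)\qquad\text{for all }G\in\widehat\Pi_1\text{ and }\epsilon>0 .
\]
Since $\Qbar\subseteq\Ct$, both memberships follow, with $C=2$, from the next statement.

\begin{theorem}\label{thm:abelian}
If $G\in\widehat\Pi_1$ and $\epsilon>0$, then $W_G\in\coR(n^2,\epsilon,2,\Qbar)$.
\end{theorem}

One extra scan checks membership in $a^*b^*$, so the case $G=\Z$ gives the following.

\begin{corollary}
For every $\epsilon>0$, $L_{eq}\in\coR(n^2,\epsilon,2,\Qbar)$.
\end{corollary}

The same construction proves the other four theorems announced in \cite{Rem}, which we state under their original numbers. Let $\widehat\Pi_2$ (resp.\ $\widehat\Pi_3$) consist of the finitely generated groups that virtually embed in a finite direct product of finite-rank free groups (resp.\ of groups $\Z^{r_1}*\cdots*\Z^{r_m}$). We write $\PU(d)$ for $\U(d)$ modulo scalars, and $\PU(d,\Qbar)$ for the image in $\PU(d)$ of the unitary matrices with algebraic entries.

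\begin{theorem}\label{thm:free}
If $G\in\widehat\Pi_2$ and $\epsilon>0$, then $W_G\in\coR(D^n,\epsilon,2,\Qbar)$ for some $D\ge1$.
\end{theorem}

\begin{theorem}\label{thm:proj}
If a finitely generated group $G$ virtually embeds in $\PU(d,\Qbar)^t$ for some $d,t\geq 1$, and $\epsilon>0$, then $W_G\in\coR(D^n,\epsilon,d,\Qbar)$ for some $D\ge1$.
\end{theorem}

The last two theorems concern unbounded error. Here $\mathsf{coN1QFA}$ is the class of languages for which some measure-once one-way quantum finite automaton \cite{MC} accepts members with probability $1$ and non-members with probability less than $1$.

\begin{theorem}\label{thm:pi3}
If $G\in\widehat\Pi_3$, then $W_G\in\coN(n,2,\Ct)$.
\end{theorem}

\begin{theorem}\label{thm:generic}
If a finitely generated group $G$ virtually embeds in $\PU(d)^t$ for some $d,t\geq1$, then $W_G\in\coN(n,d,\mathbb{C})\cap\mathsf{coN1QFA}$.
\end{theorem}

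\subsection{Outline of the Paper}

Our automata follow the plan of \cite{AW,Rem}. They alternate a test, which can only reject, with a biased coin, which can only accept. The test applies a unitary representation of the group to the register, as in \cite{Rem}. What changes is the choice of representations and the proof that the test works.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:tests} proves the Diophantine estimate and constructs the tests. Section~\ref{sec:automata} assembles the automata, and Section~\ref{sec:discussion} compares the argument with the original. The whole proof of Theorem~\ref{thm:abelian} consists of Section~\ref{sec:dioph} and Lemmas~\ref{lem:abelian}, \ref{lem:round} and~\ref{lem:clock}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Computation and the 2QCFA}

A 2QCFA has a finite classical control, a two-way head on a read-only input between two end-markers, and a register $\mathbb{C}^d$ with orthonormal basis $\ket{q_1},\dots,\ket{q_d}$. At each step, the classical state and the scanned symbol select either a unitary matrix to apply or a measurement in this basis. They also determine, together with the outcome of any measurement, the next classical state and a head move in $\{-1,0,1\}$. The \emph{transition amplitudes} are the entries of the unitary matrices used.

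The machine can \emph{reset} its register to $\ket{q_1}$ by measuring it and applying a permutation matrix. If $d\ge2$, it can \emph{toss a fair coin} by resetting, applying the Hadamard matrix to the first two coordinates, and measuring. Both operations use algebraic amplitudes.

\subsection{Group Theory and the Word Problem of a Group}\label{sec:groups}

Let $S$ be any finite generating set of $G$, let $\Sigma=S\sqcup S^{-1}$, and let $\phi:\Sigma^*\to G$ evaluate words. Then $W_G=\phi^{-1}(1)$. A group has a property \emph{virtually} if some subgroup of finite index has it.

Let $H\le G$ have finite index. We pass from $G$ to $H$ by the standard rewriting used in \cite{MS,Rem}. Fix a set $R\ni1$ of representatives of the left cosets of $H$. Given $w=w_1\cdots w_n$, put $r_n=1$, and for $i=n,\dots,1$ define $r_{i-1}\in R$ and $x_i\in H$ by $\phi(w_i)r_i=r_{i-1}x_i$. Then $\phi(w)=r_0x_1\cdots x_n$, and so
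\begin{equation}\label{eq:rewrite}
w\in W_G\iff r_0=1\ \text{ and }\ h(w):=x_1\cdots x_n=1 .
\end{equation}
Every $x_i$ lies in the finite set $X=H\cap R^{-1}\phi(\Sigma)R$. A finite control that reads $w$ from right to left therefore produces $x_n,\dots,x_1$ in turn, and ends knowing $r_0$.

\section{Distinguishing Families of Tests}\label{sec:tests}

In place of the character bounds of \cite{Rem}, we estimate the probability of rejection directly.

\begin{definition}
A \emph{test} of dimension $d$ for a group $H$ is a pair $(\rho,v)$, where $\rho:H\to\PU(d)$ is a homomorphism and $v\in\Qbar^d$ is a unit vector. It is \emph{algebraic} if $\rho(H)\subseteq\PU(d,\Qbar)$. For $h\in H$, put
\[
p_{\rho,v}(h)=1-|\langle v,Uv\rangle|^2,
\]
where $U\in\U(d)$ is any lift of $\rho(h)$. For a finite family $\mathcal F$ of tests, $p_{\mathcal F}(h)$ is the largest of these numbers (and $0$ if $\mathcal F$ is empty).
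\end{definition}

Always $p_{\mathcal F}(1)=0$. We want $p_{\mathcal F}(h)$ to be large when $h\neq1$ is a short product.

\subsection{Diophantine Approximation}\label{sec:dioph}

We need Chebyshev's bound $\Delta_x:=\lcm(1,\dots,x)\le16^x$. To see it, note that a prime has at most one power in $(x,2x]$, and divides $\binom{2x}{x}$ if it has one. Hence $\Delta_{2x}\le\binom{2x}{x}\Delta_x\le4^x\Delta_x$. This gives $\Delta_x\le4^x$ when $x$ is a power of $2$, and the general bound follows.

Put $k=9$, and let $b\ge2k$ be an integer. For $1\le j\le k$, define
\[
d\mu=\frac{b\,ds}{\sqrt s\,(b^2+s)},\qquad I_j=[(j-1)^2,j^2],\qquad \theta_j=\mu(I_j),\qquad z_j=e^{i\theta_j}.
\]
Since $\mu([0,j^2])=2\arctan(j/b)$, we have $z_1\cdots z_j=(b+ji)/(b-ji)$. So every $z_j$ lies in $\mathbb{Q}(i)$. Also $\theta_1+\dots+\theta_k\le2k/b\le1$.

The next lemma belongs to a classical line of results on logarithms of numbers near $1$; see Baker \cite{Baker64} and Rhin and Toffin \cite{RT}. Its proof uses a Rodrigues formula of Jacobi--Angelesco type \cite[\S3.5]{VAC}, and integrates by parts in the manner of Beukers \cite{Beu} and Alladi and Robinson \cite{AR}. The factor $g$, a familiar device from the theory of orthogonal polynomials, makes the integrand nonnegative. This spares us a separate argument that the integral is nonzero.

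\begin{lemma}\label{lem:linear}
If $b$ is large enough, there is $\gamma>0$ with the following property. For all integers $a_1,\dots,a_k$, not all zero, and all $A\ge\max_j|a_j|$, the number $\ell=\sum_ja_j\theta_j$ satisfies $|\ell|\ge\gamma A^{-(k+2)}$.
\end{lemma}

\begin{proof}
Let $f(s)=\prod_{j=0}^k(s-j^2)$. Choose $g(s)=\pm\prod_{j\in J}(s-j^2)$, with $J\subseteq\{1,\dots,k-1\}$, such that $a_jg\ge0$ on $I_j$ for every $j$. (Place a zero between two consecutive intervals whenever the sign must change.) For an even integer $N\ge2$, write $gf^N=\sum_{u\ge N}c_us^u$, put $\Phi=gf^N/\sqrt s$, and define
\[
P(s)=\frac{4^N\sqrt s}{N!}\,\Phi^{(N)}(s)=\sum_{u\geq N}4^N\binom{u-1/2}{N}c_u\,s^{u-N}.
\]
This polynomial has degree less than $k(N+1)$. Its coefficients are integers, because $4^N\binom{u-1/2}{N}$ is the coefficient of $x^N$ in $(1+4x)^{u-1/2}=(1+4x)^u\sum_{l\geq0}\binom{2l}{l}(-x)^l$. We compute the number
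\[
E=\Delta_{3kN}\sum_ja_j\int_{I_j}P\,d\mu
\]
in two ways.

First, write $P(s)=P(-b^2)+(b^2+s)M(s)$ with $M\in\Z[s]$. Then
\[
\int_{I_j}P\,d\mu=P(-b^2)\,\theta_j+b\int_{I_j}M(s)\,\frac{ds}{\sqrt s}.
\]
The endpoints of $I_j$ are squares, so $\int_{I_j}s^{u-1/2}\,ds$ is an integer divided by $2u+1$. For $u\le\deg M$ we have $2u+1\le3kN$. Therefore
\begin{equation}\label{eq:congruence}
E-B\ell\in\Z,\qquad\text{where }B=\Delta_{3kN}\,P(-b^2).
\end{equation}

Second, $\Phi,\Phi',\dots,\Phi^{(N-1)}$ all vanish at the endpoints of $I_j$. Integrating by parts $N$ times gives
\[
\int_{I_j}P\,d\mu=\frac{4^Nb}{N!}\int_{I_j}\frac{\Phi^{(N)}(s)\,ds}{b^2+s}
=4^Nb\int_{I_j}\frac{\Phi(s)\,ds}{(b^2+s)^{N+1}}
=\int_{I_j}g(s)\left(\frac{4f(s)}{b^2+s}\right)^{N}d\mu .
\]
As $N$ is even, every term of $E$ is nonnegative.

There are finitely many choices of $g$. It follows that, for some $K>1$ depending only on $k$,
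\begin{equation}\label{eq:sizes}
|B|\le K^Nb^{2k(N+1)},\qquad K^{-N}b^{-2N-1}\le E\le AK^Nb^{-2N}.
\end{equation}
Indeed, the two upper bounds follow from Chebyshev's bound, from $0<\binom{u-1/2}{N}\le\binom uN\le2^u$, and from $\mu([0,k^2])\le1$. For the lower bound, keep only the middle third of one interval $I_j$ with $a_j\ne0$. There $|f|$ and $|g|$ exceed a positive constant depending only on $k$, while $b^2+s\le2b^2$ and $\mu$ has density at least $1/(2kb)$.

Now take $b^2\ge K^{k+4}$ and put $\kappa=b^2/K>1$, so that $K^2b^{2k+2}\le\kappa^{k+2}$. Let $N$ be the least even positive integer with $\kappa^N\ge2A$. Then $\kappa^N\le2\kappa^2A$, and \eqref{eq:sizes} gives $0<E\le\frac12$. By \eqref{eq:congruence}, $|B\ell|\ge E$. Hence
\[
|\ell|\ge\frac E{|B|}\ge b^{-2k-1}\big(K^2b^{2k+2}\big)^{-N}\ge b^{-2k-1}\kappa^{-(k+2)N}\ge b^{-2k-1}(2\kappa^2A)^{-(k+2)}.\qedhere
\]
\end{proof}

Fix such a $b$ from now on. A pigeonhole argument, of the kind used in Khintchine's transference principle, shows that the powers $z_j^m$ cannot all be close to $1$.

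\begin{lemma}\label{lem:powers}
There is $\gamma'>0$ such that $\max_j|z_j^m-1|\ge\gamma'|m|^{-1/2}$ for every integer $m\ne0$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Let $A=\lceil m^{1/8}\rceil\le2m^{1/8}$. The $(A+1)^9$ sums $\sum_ju_j\theta_j$ with $u_j\in\{0,\dots,A\}$ lie in $[0,A]$, so two of them differ by at most $A^{-8}\le1/m$. Their difference $\ell=\sum_ja_j\theta_j$ has $1\le\max_j|a_j|\le A$. By Lemma~\ref{lem:linear}, $\gamma mA^{-11}\le m|\ell|\le1$. Since $|zz'-1|\le|z-1|+|z'-1|$ on the unit circle,
\[
9A\max_j|z_j^m-1|\ \ge\ \Big|\prod_j(z_j^m)^{a_j}-1\Big|\ =\ |e^{im\ell}-1|\ \ge\ \tfrac12m|\ell|\ \ge\ \tfrac12\gamma mA^{-11}.
\]
Finally, $mA^{-12}\ge2^{-12}m^{-1/2}$.
\end{proof}

\subsection{Constructions of Tests}

\begin{lemma}\label{lem:abelian}
Let $X\subseteq\Z^r$ be finite. There are a finite family $\mathcal F$ of algebraic tests of dimension $2$ and a constant $c>0$ such that $p_{\mathcal F}(h)\ge c/n$ whenever $h\ne0$ is a sum of $n$ elements of $X$.
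\end{lemma}

\begin{proof}
For $1\le l\le r$ and $1\le j\le9$, take $\rho(h)=\diag(1,z_j^{h_l})$ and $v=(1,1)/\sqrt2$. Then $p_{\rho,v}(h)=\frac14|z_j^{h_l}-1|^2$. Some coordinate of $h$ satisfies $1\le|h_l|=O(n)$, and Lemma~\ref{lem:powers} applies to it.
\end{proof}

The rest of this section is needed only for Theorems~\ref{thm:free}--\ref{thm:generic}. In the next lemma the vectors are those used in \cite{Rem}. The estimate is Liouville's inequality, which \cite{Rem}, following \cite{GJS}, applies to matrix entries. We apply it to the probability itself.

\begin{lemma}\label{lem:proj}
Let $H\le\PU(d)^t$. There is a finite family $\mathcal F$ of tests of dimension $d$ with $p_{\mathcal F}(h)>0$ for all $h\ne1$. If $H\le\PU(d,\Qbar)^t$, these tests are algebraic, and for each finite $X\subseteq H$ there is an integer $a\ge1$ such that $p_{\mathcal F}(h)\ge2^{-an}$ whenever $h\ne1$ is a product of $n$ elements of $X$.
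\end{lemma}

\begin{proof}
Pair each of the $t$ coordinate projections with each of the vectors $\ket{q_1},\dots,\ket{q_d}$ and $d^{-1/2}\sum_l\ket{q_l}$. We have $p_{\rho,v}(h)=0$ only if $v$ is an eigenvector of the lifts of $\rho(h)$. A matrix having all $d+1$ vectors as eigenvectors is scalar, which proves the first claim.

In the algebraic case, fix algebraic lifts of all $\rho(x)$ with $x\in X$. Let $\mathcal E$ be the finite set formed by their entries, the entries of the vectors $v$, and the complex conjugates of all these. Choose an integer $M\ge1$ such that $M\mathcal E$ consists of algebraic integers. Let $U$ be a product of $n$ of the lifts, representing $\rho(h)$. Then $\langle v,Uv\rangle$ and its complex conjugate are each a sum of $d^{n+1}$ products of $n+2$ members of $\mathcal E$. So $\beta=M^{2n+4}p_{\rho,v}(h)$ is an algebraic integer in the fixed number field $\mathbb{Q}(\mathcal E)$, and all its Galois conjugates have modulus at most $2^{O(n)}$. If $\beta\ne0$, its norm is a nonzero integer. Hence $\beta\ge2^{-O(n)}$, and so $p_{\rho,v}(h)\ge2^{-O(n)}$.
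\end{proof}

The following fact is classical, as is its proof by reduction modulo $5$ (compare \cite{AW}).

\begin{lemma}\label{lem:free}
Every free group of finite rank embeds in $\PU(2,\Qbar)$.
\end{lemma}

\begin{proof}
Such a group embeds in the free group of rank $2$, so we treat that case. The matrices $Y_1=\diag(1+2i,1-2i)$ and $Y_2=\left(\begin{smallmatrix}1&2\\-2&1\end{smallmatrix}\right)$ satisfy $Y_jY_j^*=Y_j^*Y_j=5I$, so each $Y_j/\sqrt5$ is unitary. Reduce along the homomorphism $\Z[i]\to\mathbb{F}_5$ with $i\mapsto2$. Then $Y_1,Y_1^*,Y_2,Y_2^*$ have rank one, and their images are the four distinct lines spanned by $(0,1)$, $(1,0)$, $(1,-2)$, $(1,2)$. The kernel of each is the image of the reduction of its adjoint. A nonempty product in which no factor stands next to its adjoint therefore has rank one after reduction, and is not scalar.
\end{proof}

\subsection{Unbounded-Error Tests}

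As in \cite{Rem}, we follow Shalen \cite{Sha} and conjugate by a matrix with a transcendental entry. The number $\lambda=e^{\pi i\sqrt2}$ is transcendental by the Gel'fond--Schneider theorem (see \cite{Baker}). That theorem says that every value of $\alpha^\beta$ is transcendental when $\alpha\ne0,1$ is algebraic and $\beta$ is algebraic and irrational.

\begin{lemma}\label{lem:freeprod}
Each group $\Z^{r_1}*\cdots*\Z^{r_m}$ embeds in $\PU(2)$ in such a way that every element lifts to a product of unitary matrices with entries in $\Ct$.
\end{lemma}

\begin{proof}
Let $r=\max_jr_j$, and take Gaussian primes $\pi_1,\dots,\pi_r$ above distinct primes congruent to $1$ modulo $4$. By unique factorization, the numbers $\pi_j/\overline{\pi_j}$ generate a group $\Gamma\cong\Z^r$. View $\Gamma$ as a group of rational $2\times2$ rotation matrices. It is torsion-free, so its non-identity elements have no zero entry.

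Put $\Lambda=\diag(1,\lambda)$, and embed the $j$th free factor in $\Lambda^j\Gamma\Lambda^{-j}$. Up to diagonal factors on the left and right, a nonempty reduced word maps to
\[
Y_0\Lambda^{e_1}Y_1\cdots\Lambda^{e_l}Y_l,\qquad Y_j\in\Gamma\setminus\{I\},\quad e_j\in\Z\setminus\{0\}.
\]
Expand the $(1,2)$ entry as a Laurent polynomial in $\lambda$. Exactly one term attains the highest power, namely the one that takes $\lambda^{e_j}$ from $\Lambda^{e_j}$ if $e_j>0$, and takes $1$ otherwise. Its coefficient is a product of entries of the $Y_j$, hence nonzero. Since $\lambda$ is transcendental, the entry is nonzero and the matrix is not scalar.
\end{proof}

\section{Recognizing the Word Problem of a Group with a 2QCFA}\label{sec:automata}

Let $G$ be finitely generated and let $H\le G$ have finite index. We use the notation $X$, $r_0$, $x_i$, $h(w)$ of Section~\ref{sec:groups}.

\subsection{Computing with Tests}

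\begin{lemma}\label{lem:round}
Let $\mathcal F$ be a finite family of tests of dimension $d$ for $H$. There is a 2QCFA subroutine with $d$ basis states, called a \emph{round}, that takes $O(n+1)$ steps and never rejects a word of $W_G$. It rejects $w$ with certainty if $r_0\ne1$, and with probability at least $p_{\mathcal F}(h(w))$ in any case. Its amplitudes are algebraic if the tests are.
\end{lemma}

\begin{proof}
One sweep computes $r_0$, and rejects if $r_0\ne1$. Then the machine treats each $(\rho,v)\in\mathcal F$ in turn. By Gram--Schmidt there is a unitary matrix $V$ with algebraic entries and $V\ket{q_1}=v$. The machine moves to the right end-marker, resets its register, and applies $V$. It sweeps left, applying fixed lifts of $\rho(x_n),\dots,\rho(x_1)$ in that order, chosen algebraic if the test is algebraic. The register now holds $Uv$ for a lift $U$ of $\rho(h(w))$. The machine applies $V^{-1}$, measures, and rejects unless it sees $q_1$. This rejection has probability exactly $p_{\rho,v}(h(w))$, and the claims follow from \eqref{eq:rewrite}.
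\end{proof}

\subsection{Constructions of 2QCFA for Word Problems}

The next lemma is the loop of Ambainis and Watrous \cite{AW}.

\begin{lemma}\label{lem:clock}
Let $T(n)=n+1$, or let $T(n)=2^{an}$ for an integer $a\ge1$. Suppose that a round with $d\ge2$ and algebraic amplitudes rejects each $w\notin W_G$ with probability at least $c/T(|w|)$, for some $c>0$. Then $W_G\in\coR((n+1)T(n),\epsilon,d,\Qbar)$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
The machine can produce an event of probability $1/T(n)$ in expected time $O(n+1)$. For $T(n)=2^{an}$, it tosses $a$ fair coins on each input symbol and requires all to be heads. For $T(n)=n+1$, number the tape cells $0,\dots,n+1$, and run a fair random walk from cell $1$ until it meets an end-marker. From cell $x$, such a walk ends on the right with probability $x/(n+1)$ and has expected length $x(n+1-x)$. (These are the gambler's ruin formulas \cite[Ch.~XIV]{Fel}.) For $x=1$ the values are $1/(n+1)$ and $n$.

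Choose an integer $y\geq 0$ with $2^{-y}\le\epsilon c$. Requiring $y$ further heads gives an event of probability $q=2^{-y}/T(n)$. The machine repeats two actions until it halts: run a round, and then accept with probability $q$.

The iterations are independent. Each takes expected time $O(n+1)$ and halts with probability at least $q$, so the expected total time is $O((n+1)T(n))$. A word of $W_G$ is never rejected, and is therefore accepted with probability $1$. Any other word is rejected by a round with some probability $p\ge c/T(n)$. It is accepted with probability
\[
\frac{(1-p)q}{p+(1-p)q}\le\frac qp\le\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
The group $G$ has a subgroup $H\cong\Z^r$ of finite index. By \eqref{eq:rewrite} and Lemmas~\ref{lem:abelian} and~\ref{lem:round}, a single-qubit round with algebraic amplitudes rejects each $w\notin W_G$ with probability at least $c/(n+1)$, for some $c>0$. Apply Lemma~\ref{lem:clock} with $T(n)=n+1$.
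\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:free} and~\ref{thm:proj}]
By Lemma~\ref{lem:free}, the first theorem follows from the case $d=2$ of the second. If $d=1$, then $G$ is finite and the classical control alone decides $W_G$. If $d\ge2$, apply Lemmas~\ref{lem:proj}, \ref{lem:round} and~\ref{lem:clock} with $T(n)=2^{an}$, and take $D=2^{a+1}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:pi3} and~\ref{thm:generic}]
Suppose that $H\le\PU(d)^t$. Run one round with the tests of Lemma~\ref{lem:proj}, and accept if it does not reject. This shows $W_G\in\coN(n,d,\mathbb{C})$. If $G\in\widehat\Pi_3$, Lemma~\ref{lem:freeprod} lets us take $d=2$ and write each lift as a product of unitary matrices with entries in $\Ct$. The machine applies the factors one at a time without moving its head, which proves Theorem~\ref{thm:pi3}.

It remains to give the one-way automaton. The group $\PU(d)$ acts faithfully and unitarily on $d\times d$ matrices by conjugation, so $H$ has a faithful finite-dimensional unitary representation. Induce it to $G$ and add a trivial summand. This gives $\pi:G\to\U(m)$ such that $\pi(g)$ is scalar only for $g=1$. The automaton starts in $\psi=m^{-1/2}\sum_l\ket{q_l}\otimes\ket{q_l}$, applies $\pi(\phi(\sigma))^{-1}\otimes I$ on reading $\sigma$, and accepts by projecting onto $\psi$. It accepts with probability $|\Tr\pi(\phi(w))|^2/m^2$, which equals $1$ exactly when $w\in W_G$.
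\end{proof}

\section{Discussion}\label{sec:discussion}

The proof of the main theorem in \cite{Rem} builds two families of automata, one from Baker's theorem and one from Schmidt's theorem \cite{Sch}. It then carries character bounds through direct products and converts them into measurement probabilities. Here one family suffices, the probabilities are explicit, and all the number theory is proved in Section~\ref{sec:dioph}. We claim no novelty for the methods of that section. The point is that, once the angles are chosen to suit them, they are enough. The only transcendence theorem we use is that of Gel'fond and Schneider, and it enters only Theorem~\ref{thm:pi3}, where \cite{Rem} uses it too.

The quadratic time bound has two sources. Lemma~\ref{lem:powers} gives a rejection probability of order at least $1/n$ with algebraic amplitudes, whereas \cite{Rem} obtains $n^{-C}$ for an unspecified $C$. Also, the analyses in \cite{AW,Rem} allow $O(n^2)$ steps for the random walk, although a walk that starts beside an end-marker takes only $n$ steps on average. We have not tried to optimize $b$ or the implied constants, which are very large.

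The exponential bounds cannot be made subexponential: by \cite{Rem2}, no bounded-error 2QCFA recognizes the word problem of the free group of rank $2$ in expected time $2^{o(n)}$. For the abelian case we do not know the right exponent.

\begin{openProblem}
Can a 2QCFA recognize $W_{\Z}$ with bounded error in expected time $o(n^2)$?
\end{openProblem}

\end{document}
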